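\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Cas}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Pos}{\mathcal{P}}
\newcommand{\Hc}{\mathcal{H}_{\mathcal{C}}}
\newcommand{\ekin}{E_{\rm kin}}
\newcommand{\epot}{E_{\rm pot}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}

\title{Stability of steady states in galactic dynamics:\\
a short proof by averaging over balls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
{\sc G.~Rein} proved that minimizers of an energy-Casimir functional for
the Vlasov-Poisson system exist and are nonlinearly stable, with no symmetry
imposed on the perturbations. We give a short, self-contained proof of this
result. The exclusion of vanishing and of splitting along minimizing
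sequences is replaced by one explicit inequality, obtained by restricting
a state to a ball and integrating over the center of the ball.
\end{abstract}

\section{Introduction}

A collisionless galaxy is described by a density $f=f(t,x,v)\geq 0$ of stars
with position $x\in\R^3$ and velocity $v\in\R^3$ at time $t$. Together with
its spatial density $\rho$ and its Newtonian potential $U$ it obeys the
Vlasov-Poisson system
\begin{equation}\label{vp}
\partial_t f+v\cdot\nabla_x f-\nabla_x U\cdot\nabla_v f=0,\qquad
U=-\rho\ast\frac1{|\cdot|},\qquad \rho=\int f\,dv .
\end{equation}
The total mass is conserved, and so is the energy-Casimir functional
\begin{equation}\label{encas}
\Hc(f):=\iint\Bigl(Q(f)+\frac12|v|^2f\Bigr)\,dv\,dx
-\frac1{8\pi}\int|\nabla U|^2dx .
\end{equation}
For a class of convex functions $Q$ containing $Q(f)=f^{1+1/k}$, $0<k<3/2$,
{\sc Rein} \cite{R1} showed that at fixed mass $M$ the minimizing sequences of
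$\Hc$ are compact up to spatial shifts, and he deduced that the minimizers are
stable against general perturbations. Our purpose is to give a simpler proof.
Theorems~\ref{exist}, \ref{euler} and \ref{stab} below contain Theorems~1, 2
and 4 of \cite{R1}, respectively.

The difficulty is to keep the mass of a minimizing sequence together.
For spherically symmetric states {\sc Guo} and {\sc Rein} \cite{GR1} achieve
this by an explicit estimate. For general states \cite{R1} invokes the
concentration-compactness lemma of {\sc P.-L.~Lions} \cite{L} and refutes
its alternatives of vanishing and dichotomy one after the other.
The simplest proof known to us is that of \cite{R2}, see also \cite{GR2,R3}.
It does without Lions' lemma but retains the two stages. First, a three-part
decomposition of the Newtonian kernel locates a ball which carries some mass.
Then the density is cut into a core, a shell and an exterior part, and the
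interaction with the shell is controlled through a weak limit and local
compactness of the field, in order to show that the exterior mass is small.
{\sc Burchard} and {\sc Guo} \cite{BG} take another route, which rests on a
compactness theorem for sequences that nearly give equality in the Riesz
rearrangement inequality.

We need none of these steps. If $h_M<0$ denotes the infimum of $\Hc$ at mass
$M$, then for \emph{every} state $f$ of mass $M$ and every $R>0$,
\begin{equation}\label{key}
M-\sup_{a\in\R^3}\int_{|x-a|\leq R}\rho_f\,dx
\leq\frac{M}{|h_M|}\left(\Hc(f)-h_M+\frac{3M^2}{8R}\right).
\end{equation}
To see this we restrict $f$ to a ball of radius $R$, bound $\Hc$ of the
restriction from below by scaling, and integrate over all positions of the
ball. Of the balls containing a point $x$, a fraction of at most
$3|x-y|/(4R)$ misses the point $y$. The factor $|x-y|$ cancels the Newtonian
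kernel, so that the loss of potential energy is bounded in terms of $M$ and
$R$ alone. By \eqref{key} minimizing sequences are tight up to shifts before
any limit is taken, and the ordinary direct method applies.

Section~2 contains the a priori bounds. In Section~3 we prove \eqref{key} and
the compactness theorem, in Section~4 we identify the minimizers as functions
of the particle energy, and in Section~5 we obtain stability. Beyond textbook
analysis, the only result used without proof is the global existence of
classical solutions of \eqref{vp} together with their conservation laws
\cite{P,S1}, which is also taken for granted in \cite{R1}.

Several of the ideas have earlier sources. Localizing by an average over
translations is a familiar device, see {\sc Lieb} \cite{Li} and, for Coulomb
systems, \cite{CLY,GS}. That averaging over cuts cancels the Coulomb kernel was
used by {\sc Frank, Killip} and {\sc Nam} \cite{FKN}, with hyperplanes in place
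of spheres, to prove nonexistence of minimizers in the liquid drop model.
The estimates of Section~2 and the comparison of different masses by scaling
are variants of those in \cite{GR1,GR2,R2}. The choice of shifts independent of
the radius is as in \cite{L}, and the passage from compactness to stability is
the one in \cite{CL,GR1,R1}. What we contribute is inequality \eqref{key}, which
we have not found in the literature, and the proof built on it. For the
stability of a much larger class of steady states, which requires other
methods, we refer to \cite{LMR}.

\section{Preliminaries}

We write $B_R:=\{x\in\R^3\mid |x|\leq R\}$. The measure of a set $A$ is $|A|$,
its indicator function is $\ind_A$, and $\|\cdot\|_p$ is the $L^p$-norm.
For $r>0$ we decompose
\[
\frac1{|z|}=G_r(z)+K_r(z),\qquad G_r(z):=\frac{\ind_{B_r}(z)}{|z|}.
\]
Since $\|G_r\|_2^2=4\pi r$ and $0\leq K_r\leq 1/r$, Young's inequality gives
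\begin{equation}\label{young}
\|\sigma\ast G_r\|_4\leq\sqrt{4\pi r}\,\|\sigma\|_{4/3},\qquad
\|\sigma\ast K_r\|_\infty\leq\frac1r\,\|\sigma\|_1 .
\end{equation}
For $\sigma\in L^1\cap L^{4/3}(\R^3)$ the potential
$U_\sigma:=-\sigma\ast|\cdot|^{-1}$ therefore lies in $L^4+L^\infty$, and
\[
D(\sigma):=\frac12\iint\frac{\sigma(x)\,\sigma(y)}{|x-y|}\,dx\,dy
=\frac1{8\pi}\|\nabla U_\sigma\|_2^2 .
\]
The last equality is an integration by parts if $\sigma\in C_c^\infty$, and
by \eqref{young} it extends to $L^1\cap L^{4/3}$ by density.

For measurable $f=f(x,v)\geq0$ let $\rho_f:=\int f\,dv$, $U_f:=U_{\rho_f}$, and
\[
\Cas(f):=\iint Q(f)\,dv\,dx,\qquad
\ekin(f):=\frac12\iint|v|^2f\,dv\,dx .
\]
With $\Pos:=\Cas+\ekin$ we have $\Hc(f)=\Pos(f)-D(\rho_f)$. We fix $M>0$ and put
\[
\F_M:=\Bigl\{f\in L^1(\R^6)\Bigm| f\geq0,\ \iint f=M,\ \Pos(f)<\infty\Bigr\},
\qquad h_M:=\inf_{\F_M}\Hc .
\]
Both $\F_M$ and $\Hc$ are invariant under the shifts $f^a(x,v):=f(x+a,v)$.

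\medskip\noindent
{\bf Assumptions on $Q$.} The function
$Q\in C^1([0,\infty[)\cap C^2(]0,\infty[)$ is nonnegative, and for some
$C_1,C_2,F_0>0$ and $0<k_1,k_2<3/2$,
\begin{itemize}
\item[(Q1)] $Q(f)\geq C_1f^{1+1/k_1}$ for $f\geq F_0$,
\item[(Q2)] $Q(f)\leq C_2f^{1+1/k_2}$ for $0\leq f\leq F_0$,
\item[(Q3)] $Q'(0)=0$, and $Q''>0$ on $]0,\infty[$.
\end{itemize}
Thus $Q(0)=0$, and $Q'$ is an increasing bijection of $[0,\infty[$.
These are the assumptions of \cite{R1} without the lower bound on
$Q(\lambda f)/Q(f)$ imposed there, which was already dropped in \cite{R2}.
The letter $C$ stands for positive constants depending only on $M$ and $Q$.

\begin{lemma}\label{bounds}
For $f\in\F_M$ the quantities $\Pos(f)$, $\|f\|_{1+1/k_1}$ and
$\|\rho_f\|_{4/3}$ are finite, and they are bounded on any subset of $\F_M$ on
which $\Hc$ is bounded from above. Moreover, $-\infty<h_M<0$.
\end{lemma}

\begin{proof}
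Let $k:=k_1$, $n:=k+3/2<3$, and $e(x):=\int(f^{1+1/k}+|v|^2f)\,dv$.
By (Q1), $f^{1+1/k}\leq F_0^{1/k}f+Q(f)/C_1$, so that
$\int e\,dx\leq C(1+\Pos(f))$. For any $\tau>0$,
\[
f\leq \tau^k\,\ind_{\{|v|^2\leq \tau\}}+\frac1\tau\bigl(f^{1+1/k}+|v|^2f\bigr),
\]
because the last term alone is at least $f$ where $f>\tau^k$ or $|v|^2>\tau$.
Integrating in $v$ and taking $\tau=e(x)^{1/(n+1)}$ we get
$\rho_f^{1+1/n}\leq Ce$. By H\"older's inequality,
\[
\int\rho_f^{4/3}dx\leq M^{1-n/3}\Bigl(\int\rho_f^{1+1/n}dx\Bigr)^{n/3}
\leq C\,(1+\Pos(f))^{n/3}.
\]
Now \eqref{young} with $r=\|\rho_f\|_{4/3}^{-4/3}$ yields
$D(\rho_f)\leq C\int\rho_f^{4/3}dx$, whence
\[
\Hc(f)\geq\Pos(f)-C\,(1+\Pos(f))^{n/3}.
\]
As $n<3$, this proves everything except $h_M<0$. For that, take
$f=\eta\,\ind_{B_R\times B_V}$ with $V^2=M/(4R)$ and with $\eta=CR^{-3/2}$ chosen
to make the mass equal to $M$. Then $\Cas(f)=MQ(\eta)/\eta$, and by (Q2),
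\[
\Hc(f)\leq CR^{-3/(2k_2)}+\frac{M^2}{8R}-\frac{M^2}{4R}<0
\]
for large $R$, since $3/(2k_2)>1$.
\end{proof}

\section{Existence of minimizers}

We begin with inequality \eqref{key}.

\begin{lemma}\label{balls}
Let $f\in\F_M$, $R>0$, and
$\mu_R(f):=\sup_{a\in\R^3}\int_{a+B_R}\rho_f\,dx$. Then
\[
M-\mu_R(f)\leq\frac{M}{|h_M|}\left(\Hc(f)-h_M+\frac{3M^2}{8R}\right).
\]
\end{lemma}

\begin{proof}
Let $g_a(x,v):=\ind_{a+B_R}(x)f(x,v)$, and let $m(a)$ be the mass of $g_a$.
If $m(a)>0$, put $s:=M/m(a)\geq1$. The function $g_a(x,s^{-1/3}v)$ belongs to
$\F_M$, and evaluating $\Hc$ on it gives
\[
h_M\leq s\,\Cas(g_a)+s^{5/3}\ekin(g_a)-s^2D(\rho_{g_a})\leq s^2\,\Hc(g_a).
\]
Since $h_M<0$, it follows that
\begin{equation}\label{local}
\Hc(g_a)\geq\frac{h_M}{M^2}\,m(a)^2\geq\frac{h_M}{M^2}\,\mu_R(f)\,m(a),
\end{equation}
and this is also true if $m(a)=0$.

We integrate \eqref{local} over $a\in\R^3$. By Fubini's theorem and $Q(0)=0$,
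\[
\int m(a)\,da=|B_R|\,M,\qquad \int\Pos(g_a)\,da=|B_R|\,\Pos(f).
\]
For $x\neq y$, a line parallel to $x-y$ meets $(x+B_R)\setminus(y+B_R)$ in a set
of length at most $|x-y|$. This difference of balls thus has volume at most
$\pi R^2|x-y|$, and
\begin{align*}
\int D(\rho_{g_a})\,da
&=\frac12\iint\frac{\rho_f(x)\,\rho_f(y)}{|x-y|}\,
\bigl|(x+B_R)\cap(y+B_R)\bigr|\,dx\,dy\\
&\geq|B_R|\,D(\rho_f)-\frac{\pi}{2}R^2M^2 .
\end{align*}
After division by $|B_R|=4\pi R^3/3$ we obtain
\[
\Hc(f)+\frac{3M^2}{8R}\geq\frac{h_M}{M}\,\mu_R(f)
=h_M+\frac{|h_M|}{M}\bigl(M-\mu_R(f)\bigr).\qedhere
\]
\end{proof}

\begin{theorem}\label{exist}
Suppose that $(f_i)\subset\F_M$ and $\Hc(f_i)\to h_M$. Then there are
$f_0\in\F_M$ with $\Hc(f_0)=h_M$ and vectors $a_i\in\R^3$ such that, along a
subsequence,
\[
f_i^{a_i}\rightharpoonup f_0\ \text{ weakly in }L^{1+1/k_1}(\R^6),\qquad
\nabla U_{f_i^{a_i}}\to\nabla U_{f_0}\ \text{ strongly in }L^2(\R^3).
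\]
\end{theorem}

\begin{proof}
By Lemma~\ref{balls} there is $R_0$ with $\mu_{R_0}(f_i)>M/2$ for all large $i$.
We shift these $f_i$, keeping the notation, so that $\rho_i:=\rho_{f_i}$ has
mass greater than $M/2$ in $B_{R_0}$. A ball of radius $R\geq R_0$ with mass
greater than $M/2$ must meet $B_{R_0}$ and hence lies in $B_{3R}$. Therefore
$\int_{|x|>3R}\rho_i\,dx\leq M-\mu_R(f_i)$. Lemma~\ref{balls} and the bound on
$\ekin(f_i)$ from Lemma~\ref{bounds} now show that
\begin{equation}\label{tight}
\lim_{R\to\infty}\limsup_{i\to\infty}
\iint_{\R^6\setminus(B_R\times B_R)}f_i\,dv\,dx=0 .
\end{equation}

By Lemma~\ref{bounds} a subsequence converges weakly in $L^{1+1/k_1}(\R^6)$ to
some $f_0\geq0$. Because of \eqref{tight}, $f_0$ has mass $M$, and
\begin{equation}\label{weak}
\iint\psi\,(f_i-f_0)\,dv\,dx\to0\quad\text{for all }\psi\in L^\infty(\R^6).
\end{equation}
On the nonnegative functions in $L^{1+1/k_1}(\R^6)$ the functional $\Pos$ is
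convex and, by Fatou's lemma, lower semicontinuous. It is thus weakly lower
semicontinuous, so that $\Pos(f_0)\leq\liminf\Pos(f_i)$ and $f_0\in\F_M$.

The differences $\sigma_i:=\rho_i-\rho_{f_0}$ are bounded in $L^{4/3}(\R^3)$ by
Lemma~\ref{bounds}. For $r,R>0$, \eqref{young} and H\"older's inequality give
\[
2D(\sigma_i)\leq\sqrt{4\pi r}\,\|\sigma_i\|_{4/3}^2
+\|\sigma_i\|_{4/3}\,\|\sigma_i\ast K_r\|_{L^4(B_R)}
+\frac{2M}{r}\int_{|x|>R}|\sigma_i|\,dx .
\]
The functions $\sigma_i\ast K_r$ are bounded by $2M/r$ and tend to zero
pointwise by \eqref{weak}, hence also in $L^4(B_R)$. We let first
$i\to\infty$, then $R\to\infty$ using \eqref{tight}, and then $r\to0$, and find
that $D(\sigma_i)\to0$. This is the asserted convergence of the fields. It implies
$D(\rho_i)\to D(\rho_{f_0})$, and so $\Hc(f_0)\leq\lim\Hc(f_i)=h_M$.
\end{proof}

\section{Properties of minimizers}

Let $f_0\in\F_M$ be any minimizer, and let
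$E(x,v):=\frac12|v|^2+U_{f_0}(x)$ be its particle energy.
Expanding the quadratic form $D$ about $\rho_{f_0}$ we find, for $f\in\F_M$,
\begin{equation}\label{expand}
\Hc(f)-h_M=d(f,f_0)-D(\rho_f-\rho_{f_0}),
\end{equation}
where
\begin{equation}\label{ddef}
d(f,f_0):=\iint\bigl[Q(f)-Q(f_0)+E\,(f-f_0)\bigr]\,dv\,dx .
\end{equation}
The integral converges absolutely by \eqref{young} and Lemma~\ref{bounds}.
Since $\Hc(f)\geq h_M$ and $D\geq0$, \eqref{expand} shows that $d(f,f_0)\geq0$.
From this we read off that $f_0$ is a function of its own particle energy,
which is the sense in which \cite[Thm.~2]{R1} asserts it to be a steady state.

\begin{theorem}\label{euler}
Every minimizer $f_0$ satisfies
\[
f_0=(Q')^{-1}\bigl(\max\{E_0-E,0\}\bigr)\ \text{ a.e.},\qquad
E_0:=\frac1M\iint\bigl(Q'(f_0)+E\bigr)f_0\,dv\,dx .
\]
\end{theorem}

\begin{proof}
The function $W:=Q'(f_0)+E$ is finite a.e. Let $\lambda$ be its essential
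supremum over $\{f_0>0\}$. We claim that $W\geq\lambda$ a.e.\ on $\R^6$.
If not, there are $c\in\R$ and sets $A\subset\{W<c\}$ and
$B\subset\{W>c,\ f_0>0\}$ of finite positive measure. Shrinking them, we may
assume that $f_0$ and $E$ are bounded on $A\cup B$ and that $\inf_Bf_0>0$.
With $w:=\ind_A/|A|-\ind_B/|B|$ we have $f_0+\tau w\in\F_M$ for small $\tau>0$,
and we reach the contradiction
\[
0\leq\lim_{\tau\to0+}\frac{d(f_0+\tau w,f_0)}{\tau}=\iint W\,w\,dv\,dx<c-c=0 .
\]
Thus $\lambda$ is finite, $\lambda-E=Q'(f_0)>0$ a.e.\ on $\{f_0>0\}$, and
$E=W\geq\lambda$ a.e.\ on $\{f_0=0\}$. Integrating $Wf_0=\lambda f_0$ gives
$\lambda=E_0$.
\end{proof}

As $f$ and $f_0$ have the same mass, $E$ may be replaced by $E-E_0$ in
\eqref{ddef}. Hence $d$ is exactly the quantity so denoted in \cite{R1}. After this
replacement the integrand is at least $Q(f)-Q(f_0)-Q'(f_0)(f-f_0)$, so that
by strict convexity $d(f,f_0)$ vanishes only for $f=f_0$.

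\section{Dynamical stability}

We use the following classical fact \cite{P,S1}, see also \cite{R3}.
Every nonnegative $f(0)\in C_c^1(\R^6)$ launches a unique global classical
solution of \eqref{vp}. This solution has $0\leq f(t)\in C_c^1(\R^6)$, and it
conserves the mass, the Casimir functional $\Cas(f(t))$, and the energy
$\ekin(f(t))-D(\rho_{f(t)})$.

As in \cite{R1}, the deviation of $f\in\F_M$ from a minimizer $g$ is measured by
\[
\Lambda(f,g):=d(f,g)+\frac1{8\pi}\|\nabla U_f-\nabla U_g\|_2^2 ,
\]
where $d(f,g)$ is formed with the particle energy of $g$. Shifts of minimizers
are minimizers, so uniqueness can only mean uniqueness up to shifts.

\begin{theorem}\label{stab}
Let $f_0$ be a minimizer of $\Hc$ in $\F_M$, and let $\epsilon>0$. There exists
$\delta>0$ such that the following holds for all solutions of \eqref{vp} with
$f(0)\in C_c^1(\R^6)\cap\F_M$ and $\Lambda(f(0),f_0)<\delta$, and for all $t\geq0$.
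\begin{itemize}
\item[{\rm(a)}] There is a minimizer $g$ with $\Lambda(f(t),g)<\epsilon$.
\item[{\rm(b)}] If the minimizer is unique up to shifts, there is $a\in\R^3$ with
\[
d(f^a(t),f_0)+\frac1{8\pi}\|\nabla U_{f^a(t)}-\nabla U_{f_0}\|_2^2<\epsilon .
\]
\end{itemize}
\end{theorem}

\begin{proof}
By \eqref{expand}, for $f\in\F_M$ and any minimizer $g$,
\begin{equation}\label{lambda}
\Lambda(f,g)=\Hc(f)-h_M+\frac1{4\pi}\|\nabla U_f-\nabla U_g\|_2^2 .
\end{equation}
In particular, $\Lambda(f^a,g)=\Lambda(f,g^{-a})$. By \eqref{lambda} and
Theorem~\ref{exist}, every minimizing sequence $(f_i)$ has a subsequence along
which $\inf_g\Lambda(f_i,g)\to0$, the infimum being over all minimizers.
Consequently there is $\delta>0$ such that $\inf_g\Lambda(f,g)<\epsilon$ for all
$f\in\F_M$ with $\Hc(f)-h_M<\delta$. For a solution as in the theorem the
conservation laws and \eqref{lambda} give $f(t)\in\F_M$ and
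\[
\Hc(f(t))-h_M=\Hc(f(0))-h_M\leq\Lambda(f(0),f_0)<\delta .
\]
This proves (a). Under the hypothesis of (b), $g=f_0^{-a}$ for some $a$, and
$\Lambda(f^a(t),f_0)=\Lambda(f(t),g)<\epsilon$.
\end{proof}

\noindent{\bf Final remarks}
\begin{itemize}
\item[(a)] The number $\delta$ above comes from compactness, but
Lemma~\ref{balls} also gives an explicit bound. For any solution with
$f(0)\in C_c^1(\R^6)\cap\F_M$, and for all $t\geq0$ and $R>0$,
\[
\inf_{a\in\R^3}\frac1M\int_{|x-a|>R}\rho_{f(t)}\,dx
\leq\frac1{|h_M|}\left(\Lambda(f(0),f_0)+\frac{3M^2}{8R}\right).
\]
\item[(b)] The proof of Lemma~\ref{balls} uses only that $Q\geq0$, $Q(0)=0$ and
$-\infty<h_M<0$. Convexity plays no role in it.
\item[(c)] Theorem~3 of \cite{R1} gives regularity, compact support and
spherical symmetry of the minimizers, and their uniqueness for
$Q(f)=f^{1+1/k}$. It enters neither the proof of the stability theorem in
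\cite{R1} nor ours, and we have not reproved it. For the stability of an
individual minimizer when uniqueness is not known, see {\sc Schaeffer} \cite{S2}.
\end{itemize}

\end{document}
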